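\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Note}[Proposition]{Note}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\Cs{\mathcal{C}}
\def\Ps{\mathcal{P}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\epsilon{\varepsilon}

\title{The exact strength of singular integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine how much choice is needed to integrate from a non-integrable singularity. Costin and Friedman showed, using Dependent Choice (DC), that an antiderivative depending only on germs at zero, defined on the bounded smooth multiples of one non-$L^1$ function, yields a set of reals without the Baire property. We prove in ZF that such an antiderivative exists if and only if a Vitali set exists, and that one then exists on all of $C((0,1])$.

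With DC, this extends to a dichotomy for every analytic set of functions: either the set carries a Borel antiderivative of this kind, or the existence of any such antiderivative is equivalent to that of a Vitali set. For Fr\'echet spaces a continuity estimate decides between the two cases.

We also characterize the existence of linear antiderivatives, and show that a Hamel basis of $\RR$ does not suffice for a linear extension of the Lebesgue integral. For holomorphic functions in the punctured disk we find the exact growth threshold.

\smallskip
\noindent\textbf{MSC classification numbers:} 03E25, 03E15, 03E35, 03E75, 30D15.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is integration from zero of continuous functions on $(0,1]$ which need not be integrable, and the set-theoretic assumptions that it requires.

The classical tool is Hadamard's finite part \cite{Had}, which gives a meaning to $\int_0^x s^{-\beta}\varphi(s)\,ds$ when $\varphi$ is smooth enough. It is an antiderivative, and near zero it depends only on the germ of the integrand. Costin and Friedman \cite{CF} asked whether these two properties can be had without smoothness. They considered the class $f^{\Join}$ of multiples of a function $f\notin L^1$ by smooth functions bounded by $1$. Their main theorem says that an operator with both properties on $f^{\Join}$ is never Borel, that it yields a set of reals without the Baire property, and that its existence cannot be proved from Dependent Choice. They also showed that no definition provably produces one. With the full Axiom of Choice they built such operators on all of $C((0,1])$. Costin, Ehrlich and Friedman \cite{CEF} later found similar obstructions to linear integration on the surreal numbers.

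A wide gap separates a set without the Baire property from the Axiom of Choice. For additive operators the gap is narrowed by a theorem of Larson and Zapletal \cite{LZ19}: a discontinuous homomorphism between separable Banach spaces yields a Vitali set. The operators in the negative results of \cite{CF}, however, are not assumed additive.

We close the gap. With no additivity and no choice, the existence of these operators is \emph{equivalent} to that of a Vitali set. We then pass from the classes $f^{\Join}$ to all analytic sets of functions, and show that no level of difficulty lies between ``Borel'' and ``Vitali''.

Several ideas come from earlier work. Selecting from a class by means of rapidly growing weights is the method of \cite{LZ19}. Rounding a cocycle into a countable group is familiar in ergodic theory; see \cite{BS} for the Borel case. Summation modulo $2$ is studied in \cite{GLR}. Integer-valued summation was considered by Mathias under the name of chameleons, and Proposition \ref{sum} may be known in that case. Miller \cite{M06} proved Glimm--Effros dichotomies for real cocycles on \emph{countable} Borel equivalence relations. Germ equivalence has uncountable classes, and we prove a dichotomy for all analytic equivalence relations, starting from \cite{KST}. The forcing in \S\ref{models} follows the method of \cite{LZ20}.

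\section{Setting}
We write ZFDC for ZF with Dependent Choice, and BPI for the Boolean prime ideal theorem. A \emph{Vitali set} is a subset of $\RR$ meeting each coset of $\QQ$ exactly once. For sequences, $a=^*b$ means that $a_n=b_n$ for all large $n$. A \emph{selector} for an equivalence relation is a map $\sigma$, constant on classes, such that $\sigma(x)$ is equivalent to $x$.

\subsection{Function sets}
Let $\Cs$ be the Polish space of real continuous functions on $(0,1]$, with uniform convergence on compact sets. The word \emph{analytic} refers to continuous images of Polish spaces. We write $f\in L^1$ if $\int_0^1|f|<\infty$, and then put $I(f)=\int_0^1f$. As in \cite{CF}, for $f\in\Cs$ let
\[
f^{\Join}=\{hf: h\in C^\infty((0,1]),\ \|h\|_\infty\le1\}.
\]
This is an analytic subset of $\Cs$.

\begin{Definition}
A \emph{locality} is a linear subspace $N$ of $\Cs\cap L^1$ which is analytic in $\Cs$. The main examples are
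\begin{align*}
N_0&=\{u\in\Cs: u=0\text{ near }0\},\\
N_\flat&=\{u\in\Cs: u(x)=O(x^m)\text{ for every }m\},\\
N_1&=\Cs\cap L^1.
\end{align*}
\end{Definition}

\subsection{Inverses of differentiation}
\begin{Definition}
An \emph{$N$-integral} on $X\subseteq\Cs$ is a map $\Ps:X\to C^1((0,1])$ such that $(\Ps f)'=f$ and
\[
(\Ps f-\Ps g)(x)=\int_0^x(f-g)\qquad\text{whenever } f,g\in X,\ f-g\in N.
\]
\end{Definition}
We identify $\Ps$ with the function $\lambda(f)=(\Ps f)(1)$, from which it is recovered as $(\Ps f)(x)=\lambda(f)-\int_x^1f$. The only condition on $\lambda$ is
\begin{equation}\label{lam}
\lambda(f)-\lambda(g)=I(f-g)\qquad\text{whenever } f,g\in X,\ f-g\in N.
\end{equation}
An integral is called Borel, continuous or linear when $\lambda$ is.

\begin{Note}
If $f=g$ on $(0,a]$, their antiderivatives differ there by a constant. So the $N_0$-integrals are exactly the antiderivatives which send functions with equal germs to functions with equal germs. The set of $N_0$-integrals on $f^{\Join}$ is the set $Op(f^{\Join})$ of \cite{CF}.

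A linear antiderivative on $\Cs$ which agrees with $\int_0^x$ on $N_1$ is an $N_1$-integral. These operators form the set $EI$ of \cite{CF}, except that we omit the positivity condition (V) imposed there. That condition cannot hold, as every antiderivative of $1/x$ is negative near zero.
\end{Note}

\begin{Definition}
An \emph{$N$-ladder} in $X$ is a continuous map $\phi:2^\NN\to\Cs$, with range in $X$, such that whenever $a=^*b$ and $a\ne b$,
\[
\phi(a)-\phi(b)\in N\quad\text{and}\quad |I(\phi(a)-\phi(b))|\ge1.
\]
\end{Definition}

\section{Main results}
The first theorem replaces the one-way implication of \cite{CF} by an equivalence, and removes Dependent Choice.

\begin{Theorem}\label{T1}
ZF proves that the following are equivalent.
\begin{enumerate}[(a)]
\item $Op(f^{\Join})\ne\emptyset$ for some $f\in\Cs\setminus L^1$.
\item There is an $N_0$-integral on $\Cs$.
\item Every $N_0$-integral on a subset of $\Cs$ extends to one on $\Cs$.
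\item There is a Vitali set.
\end{enumerate}
\end{Theorem}

Part (c) applies, for example, to the Lebesgue integral and to the Hadamard finite part. The next theorem covers all analytic classes and all localities.

\begin{Theorem}\label{T2}
ZFDC proves the following. Let $X\subseteq\Cs$ be analytic and let $N$ be a locality. Exactly one of these holds:
\begin{enumerate}[(a)]
\item there is a Borel $N$-integral on $X$;
\item there is an $N$-ladder in $X$.
\end{enumerate}
In case (b), any $N$-integral on $X$ yields a Vitali set. In case (b) with $N=N_0$, an $N$-integral on $X$ exists if and only if a Vitali set exists.
\end{Theorem}

The undefinability results of \cite{CF} also become equivalences. Let $\Gamma$ be a class of sets which forms, in each Polish space, a $\sigma$-algebra containing the Borel sets, and which is closed under Borel preimages. Examples are the $\boldsymbol\Delta^1_n$ sets and the universally measurable sets. A function on $X$ is called $\Gamma$-measurable if it is the restriction of a $\Gamma$-measurable function on $\Cs$.

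\begin{Corollary}[ZFDC]\label{C1}
Let $X\subseteq \Cs$ be analytic with no Borel $N_0$-integral; for instance, $X=f^{\Join}$ with $f\notin L^1$. Then $X$ has a $\Gamma$-measurable $N_0$-integral if and only if $\Gamma$ contains a Vitali set. It has an $N_0$-integral definable from reals and ordinals if and only if some Vitali set is so definable.
\end{Corollary}

In the usual spaces of analysis, the alternative is decided by an estimate.

\begin{Theorem}[ZFDC]\label{T3}
Let $X$ be a Fr\'echet space continuously included in $\Cs$, and let $N$ be a locality.
\begin{enumerate}[(a)]
\item If $I$ is continuous on $X\cap N$ in the topology of $X$, then $X$ has a continuous $N$-integral. It can be taken linear if $X$ is separable.
\item Otherwise $X$ contains an $N$-ladder, and any $N$-integral on $X$ yields a Vitali set.
\end{enumerate}
\end{Theorem}

Linearity corresponds to different principles.

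\begin{Theorem}\label{T4}
\begin{enumerate}[(a)]
\item ZF proves: $\Cs$ has a linear $N_0$-integral if and only if some linear functional on $\RR^\NN$ is not a finite combination of coordinates.
\item ZFDC proves: for $f\in\Cs\setminus L^1$, the span of $f^{\Join}$ has a linear $N_0$-integral if and only if some real Banach space has an unbounded linear functional.
\end{enumerate}
\end{Theorem}

Finally, we strengthen the independence results of \cite{CF}.

\begin{Theorem}\label{T5}
\begin{enumerate}[(a)]
\item If ZFC is consistent, so is ZFDC $+$ BPI together with this statement: for every locality $N$, every analytic set with an $N$-integral has a Borel one, and $Op(f^{\Join})=\emptyset$ for all $f\in\Cs\setminus L^1$.
\item If ZFC with an inaccessible cardinal is consistent, so is ZFDC $+$ ``$\RR$ has a basis over $\QQ$'' $+$ ``$\Cs$ has no $N_1$-integral''. In particular $EI=\emptyset$ in this theory.
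\end{enumerate}
\end{Theorem}

Part (a) combines Theorems \ref{T1} and \ref{T2} with a recent model of Zapletal \cite{Z}. BPI gives the Hahn--Banach theorem, nonprincipal ultrafilters and sets without the Baire property. Thus none of these suffices for singular integration, and the conclusion of Theorem \ref{T1} is strictly stronger than the one in \cite{CF}. A Hamel basis gives a Vitali set, so part (b) shows that the last assertion of Theorem \ref{T2} cannot be extended to $N_1$.

\subsection{Links to other problems}
\begin{Note}
Relative to an inaccessible cardinal, ZFDC with a Vitali set is consistent with the continuity of all homomorphisms between Polish groups \cite[Chapter 13]{LZ20}. The proof of Theorem \ref{T4}(b) turns a linear integral into an unbounded functional on $c_0$. So linear integration is strictly stronger than a Vitali set. We do not determine the exact strength of $EI\ne\emptyset$.
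\end{Note}
\begin{Note}
Germ equivalence is trivial for holomorphic functions, and \cite{CF} asks for a natural substitute. The Appendix treats two candidates, congruence modulo $N_\flat$ and modulo $N_1$, and finds the exact growth threshold for both.
\end{Note}

\section{Interface theorems}
\subsection{Informal description}
Along a ladder, an integral takes well separated values on each $=^*$ class, and so singles out one point of the class. Conversely, a selector tells us which terms to subtract from a divergent series to make it converge. Applied to the integrals of $f$ over consecutive intervals, this produces an integral from zero.

\subsection{Detailed results}
This subsection takes place in ZF. Only Riemann integrals over compact intervals and their limits are used.

\begin{Lemma}\label{ladder}
If $X$ has an $N$-ladder and an $N$-integral, then $=^*$ has a selector on $2^\NN$.
\end{Lemma}
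\begin{proof}
Let $H=\lambda\circ\phi$. By \eqref{lam}, the values of $H$ at distinct points of one class are at distance at least $1$. So $|H|$ attains its minimum on the class, at one or two points. Select that point or, if there are two, the one where $H>0$.
\end{proof}

\begin{Proposition}\label{bumps}
Let $f\in\Cs\setminus L^1$. There are $u_n\in N_0$ with $I(u_n)=2^n$ such that $\sum x_nu_n$ is a locally finite sum belonging to $f^{\Join}$ whenever $\sup|x_n|\le1$. The map $a\mapsto\sum a_nu_n$ is an $N_0$-ladder in $f^{\Join}$.
\end{Proposition}
\begin{proof}
Put $\alpha_0=1$. Let $\alpha_{n+1}$ be the largest number of the form $1/k$ below $\alpha_n$ with $\int_{\alpha_{n+1}}^{\alpha_n}|f|>2^n$. Then $\alpha_n\to0$.

Enumerate the finite signed sums of standard smooth plateau functions of height $1$ with rational parameters and disjoint supports. Approximating the sign of $f$, we find among them an $h$ supported in $(\alpha_{n+1},\alpha_n)$ with $\int hf\ge2^n$. Take the first one and multiply it by a constant in $(0,1]$, obtaining $h_n$ with $\int h_nf=2^n$. Put $u_n=h_nf$.

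The sum $\sum x_nh_n$ is locally finite, smooth and bounded by $1$. Local finiteness also gives continuity in $a$. If $a=^*b$ and $a\ne b$, then $\sum(a_n-b_n)2^n$ is a nonzero integer.
\end{proof}

\begin{Definition}
A \emph{summation} is a map $S:\RR^\NN\to\RR$ such that $S(x)-S(y)=\sum_n(x_n-y_n)$ whenever $x=^*y$.
\end{Definition}
Let $J_n=[\frac1{n+2},\frac1{n+1}]$. Fix tent functions $\beta_n\ge0$ supported in $J_n$ with $I(\beta_n)=1$.

\begin{Proposition}\label{transfer}
If $S$ is a summation, then $\lambda(f)=S\big((\int_{J_n}f)_n\big)$ is an $N_0$-integral on $\Cs$. If $\lambda$ is an $N_0$-integral on $\Cs$, then $S(x)=\lambda(\sum x_n\beta_n)$ is a summation. Both constructions preserve linearity.
\end{Proposition}
\begin{proof}
If $f-g\in N_0$, the numbers $\int_{J_n}(f-g)$ eventually vanish and add up to $I(f-g)$. If $x=^*y$, then $\sum(x_n-y_n)\beta_n$ lies in $N_0$ and has integral $\sum(x_n-y_n)$.
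\end{proof}

\section{Summation operators}
\subsection{Selectors and sums}
The following lemma is standard. We give a proof to show that it uses no choice.

\begin{Lemma}[ZF]\label{sel}
The following are equivalent: (i) there is a Vitali set; (ii) $=^*$ has a selector on $2^\NN$; (iii) $=^*$ has a selector on $\QQ^\NN$.
\end{Lemma}
\begin{proof}
A Vitali set amounts to a selector $v$ for congruence modulo $\QQ$. For $n\ge2$ put $d_n(x)=\lfloor n!x\rfloor-n\lfloor(n-1)!x\rfloor$, so that $x=\lfloor x\rfloor+\sum_{n\ge2}d_n(x)/n!$. If $x-y\in\QQ$, then $(n-1)!(x-y)$ is an integer for large $n$, and so $d(x)=^*d(y)$.

(i)$\Rightarrow$(ii). Let $\rho(a)=\sum_na_n/(n+3)!$. Then $d_{n+3}(\rho(a))=a_n$, and $a=^*b$ implies $\rho(a)-\rho(b)\in\QQ$. So $a\mapsto\big(\min\{1,d_{n+3}(v(\rho(a)))\}\big)_n$ is a selector.

(ii)$\Rightarrow$(iii). Identify $2^\NN$ with the power set of $\NN\times\QQ$. Apply the selector to the graph of $q\in\QQ^\NN$, obtaining a set $A$. Let $r_n$ be the element of the $n$th section of $A$ if that section is a singleton, and $0$ otherwise. Then $r=^*q$, and $r$ depends only on the class of $q$.

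(iii)$\Rightarrow$(i). Apply the selector to $(d_{n+2}(x))_n$, obtaining $r$, and put $v(x)=\sum r_n/(n+2)!$.
\end{proof}

\begin{Proposition}[ZF]\label{sum}
If there is a Vitali set, then there is a summation.
\end{Proposition}
\begin{proof}
Let $\sigma$ be a selector on $\QQ^\NN$. For $x\in\RR^\NN$ let $q_n=2^{-n}\lfloor2^nx_n\rfloor$ and $r=\sigma(q)$, and put
\[
S(x)=\sum_n(x_n-r_n).
\]
The series converges, because $0\le x_n-r_n<2^{-n}$ for large $n$. If $x=^*y$, then $x$ and $y$ give the same $r$, so $S(x)-S(y)=\sum(x_n-y_n)$.
\end{proof}
Note that we never select a representative for the tail of $x$ itself. The counterterms $r_n$ only need to approximate it summably.

\subsection{Cocycles}
We now work in ZFDC. Let $E$ be an analytic equivalence relation on a Polish space $Z$. A \emph{cocycle} is a function $c:E\to\RR$ with analytic graph such that $c(x,y)+c(y,z)=c(x,z)$. A set $A\subseteq Z$ is \emph{bounded} if $c$ is bounded on $E\cap A^2$.

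\begin{Lemma}\label{bounded}
If $A$ is analytic and bounded, there is a Borel function $h:Z\to[-\infty,\infty]$, finite on $A$, such that $h(x)=h(y)+c(x,y)$ whenever $xEy$.
\end{Lemma}
\begin{proof}
On $Z\times\RR$ define $(x,r)\preceq(y,s)$ if $xEy$ and $r-s\le c(x,y)$. This is an analytic quasi-order. Take $M>0$ with $|c|<M$ on $E\cap A^2$. Let $U_0$ be the upward closure of $A\times\{M\}$, and $D$ the downward closure of $A\times\{0\}$. These sets are analytic. They are disjoint, since $(x,M)\preceq(y,0)$ means $c(x,y)\ge M$.

Given an analytic $U_n$ disjoint from $D$, the Lusin separation theorem \cite[14.7]{Kechris} gives a Borel $B_n\supseteq U_n$ disjoint from $D$. Let $U_{n+1}$ be the upward closure of $B_n$. It is analytic, and it misses $D$ because $D$ is downward closed. Then $B=\bigcup B_n$ is Borel and upward closed, contains $U_0$, and misses $D$.

Put $h(x)=\inf\{r:(x,r)\in B\}$. The sections of $B$ are upward closed in $\RR$, so the infimum may be taken over $\QQ$, and $h$ is Borel. On $A$ we have $0\le h\le M$. If $xEy$, each of $(x,s+c(x,y))$ and $(y,s)$ precedes the other. This gives the identity.
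\end{proof}

We use the theorem of Kechris, Solecki and Todorcevic \cite[\S6]{KST}; see \cite{M12} for a classical proof. There is a graph $G_0$ on $2^\NN$ with the following properties. Its connected components are the $=^*$ classes. Every Borel set containing no edge of $G_0$ is meager. Every analytic graph $G$ on a Polish space either has a Borel coloring with countably many colors, or admits a continuous homomorphism from $G_0$ to $G$.

\begin{Theorem}\label{cocycle}
For every cocycle $c$, at least one of the following holds.
\begin{enumerate}[(a)]
\item There is a Borel $\lambda:Z\to\RR$ with $\lambda(x)-\lambda(y)=c(x,y)$ whenever $xEy$.
\item There is a continuous $\phi:2^\NN\to Z$ such that $\phi(a)E\phi(b)$ and $|c(\phi(a),\phi(b))|\ge1$ whenever $a=^*b$ and $a\ne b$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $G=\{(x,y)\in E:|c(x,y)|\ge1\}$, an analytic graph. Suppose it has a countable Borel coloring. Each color class is bounded, so Lemma \ref{bounded} gives a function $h_n$ for the $n$th class. The sets $\{|h_n|<\infty\}$ are Borel and $E$-invariant, and they cover $Z$. Put $\lambda(x)=h_n(x)$ for the least $n$ with $h_n(x)$ finite. This gives (a).

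Otherwise let $\pi$ be a continuous homomorphism from $G_0$ to $G$. It sends each $=^*$ class into an $E$-class. So $d(a,b)=c(\pi(a),\pi(b))$ is a cocycle on $=^*$, and it is Borel since its graph is analytic.

\emph{Every $d$-bounded Borel set $A$ is meager.} Indeed, apply Lemma \ref{bounded} to $d$ and $A$. The Borel sets $\{k\le h<k+1\}$, $k\in\mathbb Z$, cover $A$. They contain no edge of $G_0$, since $|d|\ge1$ on edges.

For each map $\gamma$ flipping finitely many coordinates, $a\mapsto d(\gamma a,a)$ is Borel. By \cite[8.38]{Kechris}, there is a dense $G_\delta$ set $D$ on which all these functions are continuous. Intersecting its images under the flips, we may assume $D$ invariant. Write $D=\bigcap O_n$ with $O_n$ dense and open. Let $[w]$ denote the set of sequences extending the word $w$.

We construct words $w_s$, $s\in2^n$, of a common length for each $n$, starting from the empty word. Suppose they are given at level $n$, and let $w$ be one of them.

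First choose a word $v$ with $[w_sv]\subseteq O_n$ for all $s\in2^n$. Lengthen $v$ along a point of $D\cap[wv]$. By continuity, we can arrange that for some $M$,
\begin{equation}\label{small}
|d(w_svz,wvz)|\le M\qquad\text{for all $s\in2^n$ and all $z$ with }wvz\in D.
\end{equation}
The set $D\cap[wv]$ is not meager, and so is not bounded. Hence there are words $u^0,u^1$ of equal length, and a sequence $z$ with $wvu^0z\in D$, such that
\begin{equation}\label{large}
d(wvu^1z,wvu^0z)>2M+1.
\end{equation}
Append a long initial segment of $z$ to both $u^0$ and $u^1$. By continuity, \eqref{large} then holds for every $z$ with $wvu^0z\in D$. Put $w_{si}=w_svu^i$ for $i=0,1$. The invariance of $D$, the cocycle identity, \eqref{small} and \eqref{large} give
\begin{equation}\label{step}
d(w_{t1}z,w_{s0}z)\ge1\qquad\text{for all $s,t\in2^n$ and all $z$ with }w_{s0}z\in D.
\end{equation}

Let $\psi(a)=\bigcup_nw_{a|n}$. This is a continuous map into $D$. Suppose $a$ and $b$ differ for the last time at $n$. Then $\psi(a)=w_{a|(n+1)}z$ and $\psi(b)=w_{b|(n+1)}z$ with the same $z$. By \eqref{step}, $|d(\psi(a),\psi(b))|\ge1$. So $\phi=\pi\circ\psi$ satisfies (b).
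\end{proof}

\section{Proofs of the main results}
\subsection{Proof of Theorem \ref{T1}}
The implication (a)$\Rightarrow$(d) follows from Proposition \ref{bumps} and Lemmas \ref{ladder} and \ref{sel}. The implication (d)$\Rightarrow$(b) follows from Propositions \ref{sum} and \ref{transfer}.

For (b)$\Rightarrow$(c), let $\lambda$ be an $N_0$-integral on $\Cs$ and $\mu$ one on $Y\subseteq\Cs$. If $f-g\in N_0$ for some $g\in Y$, put $\bar\mu(f)=\mu(g)+I(f-g)$. By \eqref{lam}, this does not depend on $g$. For all other $f$ put $\bar\mu(f)=\lambda(f)$. Each of the two cases is a union of cosets of $N_0$, so $\bar\mu$ satisfies \eqref{lam}.

For (c)$\Rightarrow$(a), extend the empty integral and restrict it to $(1/x)^{\Join}$. \qed

\subsection{Proof of Theorem \ref{T2}}
On $Z=\Cs$, let $fEg$ if either $f=g$, or $f,g\in X$ and $f-g\in N$. Put $c(f,g)=I(f-g)$. The relation $E$ is analytic. The function $c$ is a pointwise limit of the continuous functions $\int_{1/n}^1(f-g)$, so it is a cocycle.

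Apply Theorem \ref{cocycle}. Its first alternative gives a Borel $N$-integral. In the second, each $\phi(a)$ is $E$-related to a different point, and so lies in $X$. Thus $\phi$ is a ladder.

If both held, the proofs of Lemmas \ref{ladder} and \ref{sel} would give a Borel Vitali set, which is impossible. The last two assertions follow from the same lemmas and Theorem \ref{T1}. \qed

\subsection{Proof of Corollary \ref{C1}}
By Theorem \ref{T2}, $X$ contains a ladder. For $X=f^{\Join}$, the hypothesis holds by Proposition \ref{bumps} and Theorem \ref{T2}.

Lemmas \ref{ladder} and \ref{sel} pass explicitly from an integral on $X$ to a Vitali set. Their only parameter is the ladder, which is coded by a real. Lemma \ref{sel} and Propositions \ref{sum} and \ref{transfer} pass explicitly in the other direction. This proves the assertion on definability.

Every step of these constructions is a composition with a Borel map on either side, a formation of countable tuples, a definition by countably many cases in $\Gamma$, or a pointwise limit. All of these preserve $\Gamma$-measurability. \qed

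\subsection{Proof of Theorem \ref{T3}}
(a) Take a continuous seminorm $p$ on $X$ with $|I|\le p$ on $X\cap N$, and put
\[
\lambda(f)=\inf\{I(u)+p(f-u):u\in X\cap N\}.
\]
Then $|\lambda(f)|\le p(f)$ and $|\lambda(f)-\lambda(g)|\le p(f-g)$. Translating $u$ gives $\lambda(f+v)=\lambda(f)+I(v)$ for $v\in X\cap N$. If $X$ is separable, we can instead extend $I$ linearly and dominated by $p$, one dimension at a time along a dense sequence, and then by continuity.

(b) Let $p_0\le p_1\le\cdots$ be seminorms defining the topology. No multiple of $p_n$ dominates $I$ on $X\cap N$. So we can choose $u_n\in X\cap N$ with $I(u_n)=2^n$ and $p_n(u_n)\le2^{-n}$. The series $\phi(a)=\sum a_nu_n$ converges in $X$, uniformly in $a\in2^\NN$. It is a ladder, as in Proposition \ref{bumps}. Lemmas \ref{ladder} and \ref{sel} finish the proof. \qed

\subsection{Proof of Theorem \ref{T4}}
Let $e_n$ be the unit sequences.

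(a) By Proposition \ref{transfer}, a linear integral exists if and only if a linear summation does. A linear summation equals $1$ at every $e_n$, so it is not a finite combination of coordinates.

Conversely, let $\psi$ be a linear functional which is not such a combination. We find $v_k\in\RR^\NN$, vanishing in the first $k$ coordinates, with $\psi(v_k)=1$. If $\psi(e_n)\ne0$ for infinitely many $n$, take suitable multiples of these $e_n$. Otherwise, subtract a finite combination of coordinates, so that $\psi$ vanishes at all $e_n$ and is still nonzero. Fix $v$ with $\psi(v)=1$, and obtain $v_k$ by replacing its first $k$ coordinates by zero. In both cases $\sum x_kv_k$ is a finite sum in each coordinate, and $S(x)=\psi(\sum x_kv_k)$ is a linear summation.

(b) Given a linear integral $\lambda$, take $u_n$ from Proposition \ref{bumps}. The functional $x\mapsto\lambda(\sum x_nu_n)$ on $c_0$ equals $2^n$ at $e_n$, so it is unbounded.

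Conversely, let $\psi$ be unbounded on a Banach space. Choose $v_n$ with $\|v_n\|\le2^{-n}$ and $\psi(v_n)=1$. Let $\alpha_n$ be the largest point with $\int_{\alpha_n}^1|f|=n$; then $\alpha_n$ decreases to $0$. For $g$ in the span of $f^{\Join}$, the numbers $x_n(g)=\int_{\alpha_{n+1}}^{\alpha_n}g$ are bounded. So $\lambda(g)=\psi(\sum x_n(g)v_n)$ is defined and linear. It equals $I(g)$ when $g\in N_0$. \qed

\subsection{Proof of Theorem \ref{T5}}\label{models}
(a) Zapletal \cite[Theorem 1.1]{Z} proved that if ZFC is consistent, so is ZFDC $+$ BPI $+$ ``$=^*$ has no selector on $2^\NN$''. Apply Lemma \ref{sel} and Theorems \ref{T1} and \ref{T2} in this theory.

(b) We need a case of the characterization of turbulence in \cite[Chapter 3]{LZ20}, which has a short direct proof.

\begin{Lemma}\label{turb}
Let $(x,y)\in\RR^\NN\times\ell^1$ be Cohen generic over a transitive model $M$ of ZFC. Then $(x+y,y)$ is also Cohen generic over $M$, and every real in $M[x]\cap M[x+y]$ lies in $M$.
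\end{Lemma}
\begin{proof}
The first assertion holds because $(x,y)\mapsto(x+y,y)$ is a homeomorphism. Suppose that $\tau_0[x]=\tau_1[x+y]$, where $\tau_0,\tau_1$ are names for subsets of $\NN$. Some condition $U\times O$ containing $(x,y)$ forces this, where $U$ is an open box and $O$ is a ball of radius $2\epsilon$.

Let $x'\in U$ be generic, and let $u$ be a finitely supported rational vector with $x'+u\in U$ and $\|u\|_1<\epsilon$. Take $y'$ generic over $M[x']$, within $\epsilon$ of the center of $O$. Then $(x',y')$ and $(x'+u,y'-u)$ are generic points of $U\times O$ with the same sum. Hence $\tau_0[x']=\tau_0[x'+u]$.

Since $U$ is convex, subdividing $u$ removes the restriction on its norm. So $\tau_0$ has the same value at all the translates $x+u\in U$. These are dense in $U$. Therefore $\tau_0[x]=\{n:U\Vdash n\in\tau_0\}\in M$.
\end{proof}

Let $\kappa$ be inaccessible in $L$, let $G$ be generic over $L$ for $\mathrm{Coll}(\omega,{<}\kappa)$, and let $W$ be the $L(\RR)$ of $L[G]$. We use these standard facts \cite{Sol}, \cite[Chapter 26]{Jech}. The model $W$ satisfies ZFDC, and each of its elements is definable in $W$ from a real and ordinals. Call $M\subseteq L[G]$ \emph{small} if it is a generic extension of $L$ by a poset of size less than $\kappa$. The model $L[z]$ is small for each real $z$. If $M$ is small, then its reals are countable in $W$, generics over $M$ for posets of size less than $\kappa$ exist in $L[G]$, and $L[G]$ is an extension of $M$ by the homogeneous poset $\mathrm{Coll}(\omega,{<}\kappa)$.

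Force over $W$ with the poset $P$ of countable $\QQ$-linearly independent sets of reals, ordered by reverse inclusion. It is $\sigma$-closed, so it adds no reals and preserves DC. The union of the generic filter is a basis of $\RR$ over $\QQ$.

Suppose the extension has an $N_1$-integral $\lambda$ on $\Cs$. Then $S(x)=\lambda(\sum x_n\beta_n)$ satisfies
\begin{equation}\label{l1}
S(x+y)=S(x)+\textstyle\sum_ny_n\qquad(x\in\RR^\NN,\ y\in\ell^1).
\end{equation}
Let $p\in P$ force this for a name $\dot S$. Choose a real $z$ such that $p\in M=L[z]$ and $\dot S$ is definable in $W$ from $z$ and ordinals. In $M$, extend $p$ to a basis $B$ of $\RR\cap M$. Then $B\in P$.

Take $x_0\in\RR^\NN$ Cohen generic over $M$. Some $p'\supseteq B$ in $P$ forces $\lfloor\dot S(x_0)\rfloor=m$, for some integer $m$. An enumeration of $p'$ lies in $M[x_0][H]$, where $H$ is generic for $Q=\mathrm{Coll}(\omega,{<}\nu)$ and $\nu<\kappa$. By homogeneity and the forcing theorem, there are an open box $U$, a condition $q\in Q$ and a name $\dot p\in M$ with the following property.
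\begin{quote}
If $(x,H)\in L[G]$ is generic over $M$, with $x\in U$ and $q\in H$, then $\dot p[x,H]$ is a condition in $P$ which contains $B$ and forces $\lfloor\dot S(x)\rfloor=m$.
\end{quote}

The box $U$ restricts only finitely many coordinates. So the requirements $x\in U$, $x+y\in U$, $\sum y_n>1$ define a nonempty open subset of $\RR^\NN\times\ell^1$. Take $(x,y)$ in this set, generic over $M$. Take filters $H_0,H_1$ on $Q$ containing $q$, mutually generic over $M[x,y]$. Put $p_0=\dot p[x,H_0]$ and $p_1=\dot p[x+y,H_1]$.

Consider a real lying in both $M[x][H_0]$ and $M[x+y][H_1]$. It lies in $M[x,y]$, by the mutual genericity of $H_0$ and $H_1$. It then lies in $M[x]$, since $y$ and $H_0$ are mutually generic over $M[x]$. Likewise it lies in $M[x+y]$. By Lemma \ref{turb}, it lies in $M$.

It follows that $p_0\cup p_1$ is independent. Indeed, write a vanishing rational combination as $r_0+r_1=0$, where $r_0$ is a combination of elements of $p_0$ and $r_1$ is a combination of elements of $p_1\setminus p_0$. Then $r_1$ lies in both models, hence in $M$, hence in the span of $B\subseteq p_0\cap p_1$. The independence of $p_1$ makes the second combination trivial, and that of $p_0$ makes the first trivial.

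So $p_0\cup p_1$ is a condition extending $p$. It forces $\lfloor\dot S(x)\rfloor=\lfloor\dot S(x+y)\rfloor$, which contradicts \eqref{l1}. \qed

\section{Appendix: the Hadamard finite part}
We work in ZFDC. Theorem \ref{T3} locates exactly the smoothness needed for a finite part. Let $k\in\NN$ and $0\le\gamma<1$, with the convention $C^{k,0}=C^k$.

\begin{Proposition}
Let $X=\{s^{-\beta}\varphi(s):\varphi\in C^{k,\gamma}[0,1]\}$, with the norm of $\varphi$. If $k+\gamma>\beta-1$, then $X$ has a continuous $N_0$-integral. Otherwise $X$ has an $N_0$-integral if and only if there is a Vitali set.
\end{Proposition}
\begin{proof}
Put $\rho=k+\gamma$. If $\varphi$ vanishes near $0$, Taylor's formula gives $|\varphi(s)|\le C\|\varphi\|s^\rho$. So $I$ is continuous on $X\cap N_0$ when $\rho>\beta-1$.

Now let $\rho\le\beta-1$. Take a smooth $\eta\ge0$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\varphi_j(s)=s^\rho\eta(js)$. Then $|\varphi_j^{(m)}(s)|\le C_ms^{\rho-m}$, uniformly in $j$. For $s<t$, use this with $m=k$ if $t\ge2s$, and with $m=k+1$ otherwise. We get $|\varphi_j^{(k)}(t)-\varphi_j^{(k)}(s)|\le C(t-s)^\gamma$. So the $\varphi_j$ are bounded in $C^{k,\gamma}$, whereas $I(s^{-\beta}\varphi_j)\ge\int_{2/j}^1s^{\rho-\beta}\,ds\to\infty$. Apply Theorems \ref{T3} and \ref{T1}.
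\end{proof}

\subsection{The holomorphic case}
Let $w:(0,1]\to[1,\infty)$ be continuous. Let $A_w$ be the real Banach space of functions which are continuous on $0<|z|\le1$, holomorphic in the interior, real on $(0,1]$, and satisfy $\|f\|=\sup|f(z)|/w(|z|)<\infty$. Restriction embeds $A_w$ continuously in $\Cs$. For $f=\sum c_nz^n$ put
\[
(\Ps_Lf)(x)=c_{-1}\log x+\sum_{n\ne-1}\frac{c_nx^{n+1}}{n+1},
\]
extended by continuity to $x=1$. By Cauchy's estimates, $\Ps_L$ is a continuous linear antiderivative. On meromorphic functions it is the finite part.

With the weight-dependent equivalence relation used in \cite{CF}, the threshold is polynomial growth. With $N_\flat$ or $N_1$ it is much higher.

\begin{Theorem}
Let $N$ be $N_\flat$ or $N_1$. If $\liminf_{r\to0}\sqrt r\log w(r)=0$, then $\Ps_L$ is an $N$-integral on $A_w$. Otherwise any $N$-integral on $A_w$ yields a Vitali set.
\end{Theorem}
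\begin{proof}
Assume that the lower limit is $0$. It suffices to show that every $f\in A_w\cap L^1$ is regular at zero, since then $\Ps_Lf=\int_0^xf$. We use the Phragm\'en--Lindel\"of argument.

Let $F(t)=\sum_{m\ge1}c_{-m-1}t^m/m$, an entire function. Since $f\in L^1$, the function $\Ps_Lf$ is bounded near $0$. Hence $F(t)=-c_{-1}\log t+O(1)$ as $t\to+\infty$. So the entire function $G(t)=F(t)/t$ tends to $0$ along the positive axis. By the Cauchy--Schwarz inequality and Parseval's identity on $|z|=r$, we have $|G(t)|\le2\|f\|w(r)$ for $|t|=1/r\ge1$.

Thus $H(\zeta)=G(-\zeta^2)$ is bounded on the imaginary axis, and $\log^+\max_{|\zeta|=R}|H|=o(R)$ along a sequence $R\to\infty$. In the right half-disk of radius $R$, the harmonic measure of the arc at a fixed point is $O(1/R)$. So $H$ is bounded in the right half-plane. Being even and entire, it is constant. Therefore $G=0$, $F=0$ and $c_{-1}=0$.

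If the lower limit is positive, then $w(r)\ge ce^{\sigma/\sqrt r}$ for some $c,\sigma>0$. Take an even, smooth, nonnegative function of integral $1$ supported in $[-\frac12,\frac12]$, and let $K$ be the square of its Fourier transform. Then $K$ is even and entire, $K(0)=1$, and $|K(\zeta)|\le e^{|\zeta|}$. On $\RR$ it is nonnegative and rapidly decreasing. For $0<\epsilon\le\sigma/2$ put
\[
u_\epsilon(z)=z^{-1}K(\epsilon/\sqrt z).
\]
This is single-valued because $K$ is even. The functions $u_\epsilon$ lie in $N_\flat$ and are bounded in $A_w$. On $(0,1]$ they are nonnegative and tend to $1/x$ as $\epsilon\to0$. By Fatou's lemma, $I(u_\epsilon)\to\infty$. Theorem \ref{T3}(b) applies.
\end{proof}

\end{document}
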